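\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\BC{\mathbb C}\def\BP{\mathbb P}
\def\fg{\mathfrak g}\def\tg{\tilde{\mathfrak g}}\def\fm{\mathfrak m}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cK{\mathcal K}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\ot{\otimes}\def\ww{\wedge}\def\s{\sigma}\def\a{\alpha}\def\b{\beta}
\def\l{\lambda}\def\k{\kappa}\def\ep{\epsilon}
\def\ad{\operatorname{ad}}\def\tr{\operatorname{tr}}
\def\ctr{\mathbin{\lrcorner}}

\title{On the third and fourth secant varieties of homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
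We give normal forms for the points of the third and fourth secant varieties of every homogeneously embedded rational homogeneous variety. On the third secant variety, the four types found by Buczy\'nski and Landsberg in the cominuscule case always suffice. On the fourth there are eleven types, and none can be omitted. One of them is needed for Grassmannians but not for Segre varieties.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\BC$.

A general point of a secant variety is a sum of points of the original variety. The remaining points arise as limits, and describing them is a basic problem in the study of border rank. Buczy\'nski and Landsberg \cite{BL} solved it for the third secant variety of a Segre product, and more generally of a generalized cominuscule variety. Beyond that, few cases are understood, see the introduction of \cite{JJ2}. In this article we remove the cominuscule hypothesis, and we solve the problem for the fourth secant variety in the same generality.

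\subsection{Definitions and notation}
Let $G$ be a semisimple group and $V=V_\l$ a nontrivial irreducible module with highest weight $\l$. Let $X=G/P\subset\BP V$ be the closed orbit. The secant variety $\s_r(X)$ is the closure of the union of the spans of $r$ points of $X$. A hat denotes the affine cone.

The letters $x,y,z,w$ stand for nonzero vectors of $\hat X$. We write $T_x\subset V$ for the affine tangent space at $x$, and $x'$ for an arbitrary element of $T_x$, similarly for $y',z'$. After choosing a complement to $T_x$ in $V$, we regard the \emph{second fundamental form} at $x$ as a map $II\colon S^2T_x\to V$. It is normalized by
\[
x''(0)\equiv II(x'(0)^2)\mod T_x
\]
for curves $x(t)\subset\hat X$ through $x$. In normal forms, $II$ is taken at $x$ and Greek letters denote vectors of $T_x$. A \emph{conic} is a plane curve of degree two, possibly reducible or nonreduced.

\subsection{Results on normal forms}

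\begin{theorem}\label{thm3}
Let $X=G/P\subset\BP V$ be as above and let $[v]\in\s_3(X)\setminus\s_2(X)$. Then $v$ is of one of these types:
\begin{itemize}
\item[(i)] $x+y+z$,
\item[(ii)] $x'+y$,
\item[(iii)] $x'+II(\eta^2)$,
\item[(iv)] $x'+y'$, where $x,y$ span a line contained in $X$.
\end{itemize}
Conversely, all such vectors lie in $\hat\s_3(X)$.
\end{theorem}

For Segre and generalized cominuscule varieties this is \cite[Thms.~1.2 and 1.11]{BL}. The proof there uses a splitting of $V$ in which the Fubini forms reduce to fundamental forms. Theorem \ref{thm3} also covers flag varieties, adjoint varieties and all isotropic Grassmannians. It does not extend to all smooth varieties cut out by quadrics, see Example \ref{exnonhom}.

Our main result concerns the next secant variety.

\begin{theorem}\label{thm4}
Let $X=G/P\subset\BP V$ be as above and let $[v]\in\s_4(X)\setminus\s_3(X)$. Then $v$ is of one of these types:
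\begin{itemize}
\item[(1)] $x+y+z+w$,
\item[(2)] $x'+y+z$,
\item[(3)] $x'+y'$,
\item[(4)] $x'+II(\eta^2)+y$,
\item[(5)] $x'+y'+z$, where $x,y$ span a line contained in $X$,
\item[(6)] $x'''(0)$, where $x(t)\subset\hat X\setminus 0$ is a curve,
\item[(7)] $x'+II(\xi\eta)$,
\item[(8)] $x'+y'+II(\eta^2)$, where $x,y$ span a line contained in $X$,
\item[(9)] $x'+y'+z'$, where $[x],[y],[z]$ are distinct points of a smooth conic contained in $X$,
\item[(10)] $x'+II(\nu_1\zeta_1+\nu_2\zeta_2)$, where $II(\nu_1\nu_2)=0$ and $x,\nu_1,\nu_2$ span the plane of a conic in $X$ that is singular at $[x]$,
\item[(11)] $x'+II(\nu_1\zeta_1+\nu_2\zeta_2+\eta_1\eta_2)$, where $II(\nu_1\eta_1+\nu_2\eta_2)=0$ and $x,\nu_1,\nu_2$ span a plane contained in $X$.
\end{itemize}
Conversely, all such vectors lie in $\hat\s_4(X)$. Those of types {\rm(3)--(11)} lie in the closure of the set of vectors of type {\rm(2)}, and those of types {\rm(7)--(11)} lie in the closure of the set of vectors of type {\rm(6)}.
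\end{theorem}

In particular we obtain normal forms for skew-symmetric tensors and for spinors of border rank four. The list cannot be shortened:

\begin{proposition}\label{sharp}
For each of the types {\rm(1)--(11)} there are a homogeneous variety $X$ and a point of $\s_4(X)\setminus\s_3(X)$ having that type and no other. For {\rm(1)--(10)} one may take $X=Seg(\BP^3\times\BP^3\times\BP^3)$. For {\rm(11)} one may take $X=G(3,12)$ and, in a basis of $\BC^{12}$,
\begin{equation}\label{v0}
\begin{split}
v_0={}&p\ww(e_1\ww u_1+e_2\ww u_2+e_3\ww u_3+w_1\ww w_2)\\
&+p_1\ww e_2\ww e_3+p_2\ww e_3\ww e_1+p_3\ww e_1\ww e_2 .
\end{split}
\end{equation}
\end{proposition}

\begin{remark}
The fourth secant variety of a Veronese variety was stratified by Ballico and Bernardi \cite{BB}. Jagie\l{}\l{}a and Jelisiejew classified the concise tensors of border rank $m\le5$ in $(\BC^m)^{\ot3}$ and their degenerations \cite{JJ1}. They also showed how to obtain the other points of secant varieties of Segre products by restricting concise ones \cite{JJ2}. So normal forms for three-factor Segre varieties are already available from their work. We use it only in the proof of Proposition \ref{sharp}. We do not treat $\s_r(X)$ for $r\geq5$, and we do not compute the ranks of the normal forms.
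\end{remark}

\subsection{Overview}
In \S\ref{secL} we express tangency conditions in the Lie superalgebra Koszul dual to the coordinate ring of $X$. This algebra is studied in \cite{GKR,CP}. In \S\ref{seccrit} we give criteria, in terms of its bracket, for a vector to be of one of the types involving a line, a conic or a plane. In \S\ref{seclim} we attach a commutative algebra to a limit of secant planes, use it to verify the criteria, and prove Theorems \ref{thm3} and \ref{thm4}. This algebra is modelled on the centroid, or 111-algebra, of a tensor \cite{JLP,JJ1}. In the hardest case we describe it by a pencil of conics, as in Bhargava's parametrization of quartic rings \cite{Bh}. Examples and the proof of Proposition \ref{sharp} are in \S\ref{secex}.

\section{Tangent spaces and a Lie superalgebra}\label{secL}

\subsection{The bracket}
Let $L=\bigoplus_{d\ge1}L_d$ be the Lie superalgebra generated by the odd space $L_1=V$, with relations $[x,x]=0$ for $x\in\hat X$. Thus $L_2=S^2V/V_{2\l}$. For $u,v\in V$ we have
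\[
[u,v]=[v,u],\qquad \ad u\,\ad v+\ad v\,\ad u=\ad[u,v],\qquad [u,[v,v]]=-2[v,[v,u]].
\]
By Kostant's theorem, the coordinates of $[v,v]$ generate the ideal of $X$, see \cite[\S1.3]{GKR}. Differentiating $[x(t),x(t)]=0$ gives
\begin{equation}\label{II}
T_x=\{v\in V\mid [x,v]=0\},\qquad [x,II(\xi\eta)]=-[\xi,\eta].
\end{equation}

Let $\tg=\fg\oplus\BC\mathbf d$, where $\mathbf d$ acts on $L_d$ by $d$. Then $\tg$ acts on $L$ by derivations and $T_x=\tg x$. For $\nu\in T_x$, apply $\tg$ to the equation $[x,\nu]=0$ to obtain
\begin{equation}\label{gnu}
T_x+\tg\nu=T_x+II(\nu\cdot T_x).
\end{equation}

If a factor of $G$ of type $G_2$ acts on a factor $Q^5$ of $X$, we replace it by $Spin_7$. This changes neither $X$ nor $V$.

\subsection{Consequences of the Casimir operator}
Let $\Omega=\sum_iY_i\ot Y^i\in S^2\tg$ be the Casimir tensor of $\fg$ minus $(\l,\l)\,\mathbf d\ot\mathbf d$. On $V_\mu\ot V_{\mu'}$, the largest eigenvalue of the Casimir tensor is $(\mu,\mu')$, and its eigenspace is $V_{\mu+\mu'}$. Hence the kernel of $\Omega$ on $V\ot V$ is $V_{2\l}$. The highest weights of $L_2$ are shorter than $2\l$, so $\Omega$ is invertible on $L_2\ot L_2$.

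For $\phi\in V^*$ put $\partial_\phi v=\sum_i\phi(Y_iv)Y^i\in\tg$. Extend $\partial_\phi$ to an odd derivation from the free Lie superalgebra on $V$ to $\tg\ltimes L$. Then
\begin{equation}\label{dphi}
\partial_\phi[u,v]=(\partial_\phi u)v+(\partial_\phi v)u=(\phi\ot1)\,\Omega(u\ot v+v\ot u).
\end{equation}
So $\partial_\phi$ kills the relations and is defined on $L$, where it lowers degrees by one. These operators come from the degree $-1$ part of the Borcherds superalgebra of \cite{CP}. The next proof is the usual homotopy argument for an odd null root, compare \cite{DS}.

\begin{lemma}\label{exact}
For $d\ge2$, the kernel of $\ad x$ on $L_d$ is $[x,L_{d-1}]$.
\end{lemma}

\begin{proof}
We may assume that $x$ is a highest weight vector. Let $\phi$ be the dual weight vector and $Y=\partial_\phi x$. On the $\mu$-weight space of $L_d$, the element $Y$ acts by $(\l,\mu)-d(\l,\l)$. This vanishes only for $\mu=d\l$, which is not a weight of $L_d$ since $[x,x]=0$. As $Yx=0$, the element $Y$ acts bijectively on the kernel of $\ad x$ in $L_d$. For $\gamma$ in this kernel, $0=\partial_\phi[x,\gamma]=Y\gamma-[x,\partial_\phi\gamma]$.
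\end{proof}

\begin{lemma}\label{wedge}
If $\a,\b\in L_2$ are linearly independent, then $[\a,\b]\ne0$.
\end{lemma}

\begin{proof}
For $\phi,\psi\in V^*$ define $q\in L_2^*$ by $q([u,v])=(\phi\ot\psi)\Omega(u\ot v+v\ot u)$. These functionals span $L_2^*$, because $\ker\Omega=V_{2\l}$. Let $\partial=\partial_\phi\partial_\psi+\partial_\psi\partial_\phi$. By \eqref{dphi} and the invariance of $\Omega$, we have $\partial\gamma=\sum_iq(Y_i\gamma)Y^i$ for $\gamma\in L_2$. The anticommutator of two odd derivations is a derivation, so
\[
\partial[\a,\b]=(\partial\a)\b-(\partial\b)\a=(q\ot1)\,\Omega(\a\ot\b-\b\ot\a).
\]
Since $\Omega$ is invertible on $L_2\ot L_2$, this is nonzero for some $\phi,\psi$.
\end{proof}

\subsection{Vector bundles}
Let $\cK_d\subset L_d\ot\cO_X$ be the subbundle whose fiber at $[x]$ is $\ker\ad x$. Lemma \ref{exact} gives exact sequences of vector bundles
\begin{equation}\label{seq}
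0\to\cK_d\to L_d\ot\cO_X\to\cK_{d+1}(1)\to0\qquad(d\ge1).
\end{equation}
The bundle $\cK_1(1)$ is a quotient of $\tg\ot\cO_X$. Hence for a line $\ell$, a conic $C$ and a plane $\Pi$ contained in $X$,
\begin{equation}\label{van}
H^1(\ell,\cK_1)=0,\quad H^1(C,\cK_1(1))=0,\quad H^1(\Pi,\cK_2)=H^2(\Pi,\cK_1(-1))=0 .
\end{equation}
We need one more vanishing.

\begin{lemma}\label{vanplane}
If $\Pi\subset X$ is a plane, then $H^1(\Pi,\cK_1(1))=0$.
\end{lemma}

\begin{proof}
Let $\cP$ be the kernel of $\tg\ot\cO_X\to\cK_1(1)$. The group in question embeds in $H^2(\Pi,\cP)=H^0(\Pi,\cP^*(-3))^*$. So it suffices to show that $H^0(\ell,\cP^*(-3))=0$ for all flags $\ell\subset\Pi\subset X$ of a line and a plane.

The flags for which this fails form a closed $G$-stable set. By the Borel fixed point theorem, we may assume that the flag is fixed by a Borel subgroup. Then $\ell$ is the orbit of the highest weight line under the $SL_2$ of a simple root $\rho$. The bundle $\cP^*|_\ell$ is filtered by line bundles of degrees $\pm\langle\mu,\rho^\vee\rangle$, where $\mu$ is a root or zero. These degrees are at most $2$, which proves the claim, unless $\rho$ is a short root of a factor $G_2$.

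In the remaining case, by our convention, the corresponding factor of $X$ is the full flag variety of $G_2$. Then $\ell$ is a fiber of a $\BP^1$-bundle structure on $X$. That fibration would contract every line of $\Pi$, hence $\Pi$ itself, which is impossible.
\end{proof}

\section{Lines, conics and planes}\label{seccrit}

From now on we use the same letter for a linear subspace and its projectivization.

\begin{lemma}\label{line}
Suppose $x,y$ span a line in $X$.
\begin{itemize}
\item[(a)] If $\gamma\in L_2$ and $[x,\gamma]=[y,\gamma]=0$, then $\gamma=[y,\xi]$ for some $\xi\in T_x$.
\item[(b)] If $v\in V$ and $[x,[y,v]]=0$, then $v\in T_x+T_y$.
\end{itemize}
\end{lemma}

\begin{proof}
On the line $\{s_1x+s_2y\}$, the expression $s_2\gamma$ is a section of $\cK_2(1)$. By \eqref{seq} and \eqref{van}, there is $\xi\in V$ with $[s_1x+s_2y,\xi]=s_2\gamma$. This proves (a). For (b), take $\gamma=[y,v]$. Then $v-\xi\in T_y$.
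\end{proof}

Let $e_1,e_2,e_3\in V$ be linearly independent, with span $\Pi$. For $s\in\BC^3$ put
\[
e(s)=\sum s_ie_i,\qquad D_s=\sum s_iD_i,\qquad D_1=\tfrac12(\ad e_2\,\ad e_3-\ad e_3\,\ad e_2),
\]
with $D_2,D_3$ defined cyclically. In terms of the cross product,
\begin{equation}\label{cross}
\ad e(s)\,\ad e(s')=D_{s\times s'}+\tfrac12\ad[e(s),e(s')].
\end{equation}
We write quadratic forms as $f(s)=s\cdot Fs$ and $h(s)=s\cdot Hs$, with $F,H$ symmetric matrices. A change of the basis $e_i$ multiplies the operator $D_{Fs}$ by the determinant of the change.

\begin{lemma}\label{conic}
Suppose $f\neq0$, and that $\a,\b\in L_2$ and $u\in V$ satisfy
\[
[e(s),e(s)]=f(s)\a,\qquad [e(s),\b]=D_{Fs}u\qquad\text{for all }s.
\]
Then every vector of $\Pi+\BC u$ is of type {\rm(9)} or {\rm(10)}.
\end{lemma}

\begin{proof}
The conic $C=\{f=0\}\subset\Pi$ is a subscheme of $X$. After rescaling $\b$, we may use any basis of $\Pi$.

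Let $h$ be any quadratic form and $J=Fs\times Hs$. We have $[e(s),e(J)]=(Fs\cdot J)\a=0$ and $s\times J=h\,Fs-f\,Hs$. By \eqref{cross},
\[
[e(s),[e(J),u]]=D_{s\times J}u\equiv h(s)[e(s),\b]\mod f .
\]
So $[e(J),u]-h\b$ is a section of $\cK_2(2)$ on $C$. By \eqref{seq} and \eqref{van}, there is a linear map $\xi(s)=\sum s_i\xi_i$ with values in $V$ such that
\begin{equation}\label{lift}
[e(s),\xi(s)]\equiv[e(J),u]-h(s)\b\mod f .
\end{equation}

Suppose $C$ is smooth. Take $f=s_1^2+s_2^2-2s_3^2$ and $h=s_1^2-s_2^2$. At the four points $s=(\pm1,\pm1,\pm1)$ with $s_1s_2s_3=1$, we have $f=h=0$ and $J=-2s$. Hence $\xi(s)+2u\in T_{e(s)}\subset\tg\Pi$. The four points add up to zero, so $u\in\tg\Pi$. Finally, $\tg\Pi=T_x+T_y+T_z$ for any three distinct points of $C$, since they span $\Pi$. This is type (9).

Suppose $C$ is singular. Take $f=c_2s_2^2+c_3s_3^2$, and choose $h\in\langle s_2^2,s_3^2\rangle$ such that $J=(s_2s_3,0,0)$. Then $x=e_1$ lies in $\hat X$, the vectors $e_2,e_3$ lie in $T_x$, and $II(e_2e_3)=0$. The coefficient of $s_1^2$ in \eqref{lift} shows that $\xi_1=Ye_1$ for some $Y\in\tg$. Since $[e(s),Ye(s)]=\frac12f(s)Y\a$, we may subtract $Ye(s)$ from $\xi(s)$ and assume $\xi_1=0$. The coefficients of $s_1s_2$, $s_1s_3$ and $s_2s_3$ now give
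\[
\xi_2,\xi_3\in T_x,\qquad [x,u]=[e_2,\xi_3]+[e_3,\xi_2].
\]
By \eqref{II}, $u+II(e_2\xi_3+e_3\xi_2)\in T_x$. This is type (10).
\end{proof}

\begin{lemma}\label{plane}
Suppose $\Pi\subset X$, and let $\Delta=\ad e_1\,\ad e_2\,\ad e_3$. Let $\a,\b\in L_2$ satisfy $[\Pi,\a]=[\Pi,\b]=0$. If $v\in V$ and $\Delta v=[\a,\b]$, then $v$ is of type {\rm(11)}.
\end{lemma}

\begin{proof}
The operators $\ad e_i$ anticommute and have square zero. Put $x=e_1$.

First suppose $\Delta v=0$. Then $\theta=[e_2,[e_3,v]]$ is killed by $\ad\Pi$, so $s_2\theta\in H^0(\Pi,\cK_3(1))$. By \eqref{seq} and \eqref{van}, there is $\gamma\in L_2$ with $[e(s),\gamma]=s_2\theta$. Lemma \ref{line}(a) gives $\gamma=[e_3,\xi]$ with $\xi\in T_x$. Then $[e_2,[e_3,v-\xi]]=0$. By Lemma \ref{line}(b) and \eqref{gnu},
\begin{equation}\label{kerD}
V\cap\ker\Delta\subset T_{e_1}+T_{e_2}+T_{e_3}=T_x+II(e_2\cdot T_x+e_3\cdot T_x).
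\end{equation}

In general, $s_2^2\a+s_3^2\b$ is a section of $\cK_2(2)$ on $\Pi$. By Lemma \ref{vanplane}, it equals $[e(s),\sum s_i\xi_i]$ for some $\xi_i\in V$. As in the previous proof we may assume $\xi_1=0$. Then $\xi_2,\xi_3\in T_x$, and
\[
[e_2,\xi_2]=\a,\qquad [e_3,\xi_3]=\b,\qquad [e_3,\xi_2]=-[e_2,\xi_3]=:\gamma .
\]
In particular $II(e_2\xi_3+e_3\xi_2)=0$ and $[e_2,\gamma]=0$. We compute
\begin{align*}
\Delta\, II(\xi_2\xi_3)&=-[e_2,[e_3,[\xi_2,\xi_3]]]=-\bigl[e_2,\,[\gamma,\xi_3]-[\xi_2,\b]\bigr]\\
&=[\gamma,\gamma]+[\a,\b]=[\a,\b],
\end{align*}
where $[\gamma,\gamma]=0$ because $\gamma$ is even. Now apply \eqref{kerD} to $v-II(\xi_2\xi_3)$, and take $(\nu_1,\nu_2,\eta_1,\eta_2)=(e_2,e_3,\xi_3,\xi_2)$.
\end{proof}

\section{Limits of secant planes: proof of Theorems \ref{thm3} and \ref{thm4}}\label{seclim}

\subsection{The algebra of a limit}
Let $R=\BC[[t]]$ and $K=\BC((t))$. Given linearly independent $K$-points $x_1,\dots,x_r$ of $\hat X$, put
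\[
E=(V\ot R)\cap\bigoplus Kx_i,\qquad E_0=E/tE\subset V .
\]
Then $E_0$ is the limit of the spans of the $x_i$, so $E_0\subset\hat\s_r(X)$. If $r\le\dim V$, every vector of $\hat\s_r(X)$ lies in some such $E_0$, by the valuative criterion. If $r>\dim V$, then $\s_r(X)=\s_{r-1}(X)$.

Let $a=(a_1,\dots,a_r)\in K^r$ act by $ax_i=a_ix_i$, with trace $\tr a=\sum a_i$. Define
\[
\cA=\{a\in K^r\mid aE\subset E\},\qquad \cA_0=\cA/t\cA .
\]
The algebra $\cA$ has rank $r$ and is saturated in $\operatorname{End}_R(E)$. Thus $\cA_0$ is a commutative algebra of dimension $r$ acting faithfully on $E_0$.

\begin{proposition}\label{local}
Suppose $r\le4$ and $\cA$ is local. Then each $v\in E_0\setminus\hat\s_{r-1}(X)$ has the form $x$ if $r=1$, and $x'$ if $r=2$. It is of type {\rm(iii)} or {\rm(iv)} if $r=3$, and of one of the types {\rm(6)--(11)} if $r=4$.
\end{proposition}

Here $\hat\s_0(X)=0$. The proposition implies the first assertion of both theorems. Indeed, since $R$ is complete, $\cA$ is a product of local rings. Its idempotents partition the $x_i$ into subsets of sizes $r_j$. They split $E$ into the lattices attached to these subsets, whose algebras are local. If $v=\sum v_j$ is not in $\hat\s_{r-1}(X)$, then no $v_j$ is in $\hat\s_{r_j-1}(X)$. The partitions $1+1+1$ and $2+1$ give (i) and (ii). The partitions $1+1+1+1$, $2+1+1$, $2+2$ and $3+1$ give (1)--(5).

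We now prove Proposition \ref{local}. Let $\fm\subset\cA_0$ be the maximal ideal, and let $S\subset E_0$ be the socle, that is, the subspace killed by $\fm$.

Suppose $\dim S\ge2$. If $E_0$ is a cyclic module, then $E_0\simeq\cA_0$, and $\cA_0$ is one of the three non-Gorenstein local algebras of length at most four. If $E_0$ is not cyclic, then $\dim E_0/\fm E_0\geq2$. In that case we also have $S\subset\fm E_0$. Otherwise $E_0$ would have a one-dimensional direct summand, and $\cA_0$ would act faithfully on a space of dimension $r-1\le3$. This contradicts Schur's bound $\lfloor n^2/4\rfloor+1$ for the dimension of a commutative algebra of $n\times n$ matrices. So the following cases cover all possibilities:
\begin{itemize}
\item[(A)] $\dim S=1$;
\item[(B)] $E_0=\cA_0u$ and $\cA_0=\BC[a,b]/(a,b)^2$;
\item[(C)] $E_0=\cA_0u$ and $\cA_0=\BC[a,b]/(a^3,ab,b^2)$;
\item[(D)] $r=4$, $S=\fm E_0$ has dimension two, and $\fm$ is a hyperplane in $\operatorname{Hom}(E_0/S,S)$;
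\item[(E)] $E_0=\cA_0u$, $r=4$ and $\fm^2=0$.
\end{itemize}

\subsection{Case (A): spans of schemes}
Here $E_0^*$ is cyclic, so $\operatorname{Hom}_R(E,R)\simeq\cA$ by Nakayama's lemma. The inclusion $E\subset V\ot R$ is then an element of $V\ot\cA$. Its components in $V\ot K^r$ are multiples of the $x_i$, so it is an $\cA$-point of $\hat X$. Its reduction $\mathbf x\in V\ot\cA_0$ is nonzero modulo $\fm$, and $E_0=\{\mu(\mathbf x)\mid\mu\in\cA_0^*\}$.

Given $v=\mu(\mathbf x)$, divide $\cA_0$ by the largest ideal contained in $\ker\mu$. The quotient is Gorenstein, so it is $\BC[a]/(a^k)$ with $k\le r$, or $\BC[a,b]/(a^2,b^2)$. After multiplying $\mathbf x$ by a unit, $\mu$ is the coefficient of $a^{k-1}$, respectively of $ab$.

In the first case $\mathbf x$ extends to a curve, since $X$ is smooth. So $v$ is a $(k-1)$-st derivative of a curve and lies in $\hat\s_k(X)$. This forces $k=r$ and gives $x$, $x'$, (iii) or (6). In the second case $\mathbf x=x+a\xi+b\eta+abv$, with $\xi,\eta\in T_x$ and $[x,v]+[\xi,\eta]=0$. By \eqref{II}, $v$ is of type (7).

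\subsection{Cases (B), (C), (D): lines}
We use relations of degrees two and three that survive in the limit.

Let $\cB\subset S^2E_0$ consist of the symmetric tensors $\theta$ such that $(c\ot1)\theta$ is symmetric for all $c\in\fm$. The lattice $(E\ot E)\cap\bigoplus K\,x_i\ot x_i$ reduces to an $r$-dimensional subspace of $\cB$, and the bracket vanishes on this subspace. Hence
\begin{equation}\label{rel2}
\text{if $\dim\cB\le r$, then the bracket vanishes on $\cB$.}
\end{equation}

Next put $\pi(v_1\ot v_2\ot v_3)=[v_1,[v_2,v_3]]$ and $\delta_c=c\ot1\ot1+1\ot c\ot1+1\ot1\ot c$. The map $\pi$ kills $x_i\ot x_j\ot x_k$ unless $i,j,k$ are distinct. Let $c\in\cA$ have trace zero, and let $i,j,k$ be distinct. If $r=3$, then $\delta_c$ kills $x_i\ot x_j\ot x_k$. If $r=4$ and $l$ is the fourth index, then $\delta_c$ acts on this tensor by $-c_l$, and $\delta_{c^2}$ acts by $\tr c^2-c_l^2$. Every element of $\fm$ is nilpotent and lifts to an element of trace zero. So for $c\in\fm$ we obtain, on $E_0^{\ot3}$,
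\begin{equation}\label{rel3}
\pi\circ\delta_c=0\ \text{ if }r=3,\qquad \pi\circ(\delta_c^2+\delta_{c^2})=0\ \text{ if }r=4 .
\end{equation}

In cases (B) and (C), write $\theta\in\cB$ as $u\ot v$ modulo $\fm E_0\ot E_0$. For each $c$ in the socle of $\cA_0$, the tensor $cu\ot v$ is symmetric. That socle has dimension two, so $v=0$. Thus $\cB\subset S^2(\fm E_0)$.

\emph{Case} (B). Put $x=au$ and $y=bu$. Then $\cB=S^2\langle x,y\rangle$, so $x,y$ span a line in $X$ by \eqref{rel2}. Applying \eqref{rel3} with $c=a$ to $y\ot u\ot u$ gives $2[y,[x,u]]=0$. By Lemma \ref{line}, $E_0\subset T_x+T_y$. This is type (iv).

\emph{Case} (C). Put $x=a^2u$, $y=bu$ and $\eta=au$. The condition for $c=a$ gives $\cB=\langle x^2,xy,y^2,x\eta\rangle$. By \eqref{rel2}, the vectors $x,y$ span a line in $X$, and $\eta\in T_x$. Applying \eqref{rel3} with $c=a$ to $y\ot u\ot u$ gives
\[
4[y,[x,u]]+2[y,[\eta,\eta]]=0,\quad\text{that is,}\quad [y,[x,2u-II(\eta^2)]]=0 .
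\]
By Lemma \ref{line}, $E_0\subset T_x+T_y+\BC\, II(\eta^2)$. This is type (8).

\emph{Case} (D). The hyperplane $\fm$ contains an isomorphism $a\colon E_0/S\to S$. The condition for $c=a$ shows that elements of $\cB$ have no component in $S^2(E_0/S)$. On the component in the four-dimensional space $(E_0/S)\ot S$, the elements of $\fm$ impose three independent conditions. So $\dim\cB=4$. Since $S^2S\subset\cB$, the line $S$ lies in $X$ by \eqref{rel2}.

Choose $u_1,u_2\in E_0$ such that $x=au_1$ and $y=au_2$ form a basis of $S$. Applying \eqref{rel3} with $c=a$ to $u_2\ot u_1\ot u_1$ gives $4[y,[x,u_1]]=0$. By symmetry $[x,[y,u_2]]=0$. Hence $E_0\subset T_x+T_y$. These vectors are of type (8), with $\eta=0$.

\subsection{Case (E): conics and planes}
By Nakayama's lemma $E=\cA u$, where $u$ now denotes a lift of the generator. Rescale the $x_i$ so that $u=\sum x_i$. Write $\cA=R\oplus M$, where $M$ is the set of elements of trace zero. It reduces to $\fm$ modulo $t$. For $a,b\in M$, let $a*b$ be the component of $ab$ in $M$, and put $N(a)=\frac14\tr a^2$.

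The space $M\ot K$ has the basis
\[
\chi_1=(1,1,-1,-1),\quad \chi_2=(1,-1,1,-1),\quad \chi_3=(1,-1,-1,1).
\]
In the corresponding coordinates, consider the pencil of quadratic forms $\sum c_is_i^2$ with $\sum c_i=0$.

\begin{lemma}\label{ident}
Let $f,h$ be any basis of this pencil. Identify $M\ot K$ with $K^3$ by any basis $m_1,m_2,m_3$, and put $e_i=m_iu$. Then there are $\k\in K^*$ and $\a,\b\in L_2\ot K$ such that, for all $s\in K^3$,
\begin{align}
s*s&=\k\,Fs\times Hs,\label{id1}\\
[e(s),e(s)]+[e(s*s),u]+\tfrac13N(s)[u,u]&=f(s)\a+h(s)\b,\label{id2}\\
[e(s),\b]&=\k D_{Fs}u-\tfrac18\k^2[e(\Theta s),[u,u]].\label{id3}
\end{align}
Here $\Theta$ is the trace-free part of $\operatorname{adj}(F)H$. Equation \eqref{id3} also holds with $(F,H,\b,\k)$ replaced by $(H,F,\a,-\k)$.
\end{lemma}

\begin{proof}
Under a change of the basis $m_i$, all three identities are preserved if $\k$ is divided by the determinant of the change. So we may take $m_i=\chi_i$. Write $f=\sum c_is_i^2$ and $h=\sum d_is_i^2$. Then $c\times d=\omega\,(1,1,1)$ with $\omega\ne0$. We have $N(s)=\sum s_i^2$ and $s*s=2(s_2s_3,s_3s_1,s_1s_2)$. This gives \eqref{id1} with $\k=2/\omega$.

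The four equations $[x_i,x_i]=0$ are equivalent to
\[
[u,u]+\sum_i[e_i,e_i]=0,\qquad [u,e_1]+[e_2,e_3]=0,
\]
and the cyclic permutations of the latter. Put $\gamma_i=[e_i,e_i]+\frac13[u,u]$, so that $\sum\gamma_i=0$. The left side of \eqref{id2} equals $\sum s_i^2\gamma_i$. Thus \eqref{id2} holds, with $\a,\b$ defined by $\gamma_i=c_i\a+d_i\b$. Solving for $\b$ gives
\[
2\omega\b=c_1(\gamma_2-\gamma_3)-(c_2-c_3)\gamma_1 .
\]
Now $[e_1,[e_2,e_2]]=-2[e_2,[e_2,e_1]]=2[e_2,[e_3,u]]$, and likewise with $2$ and $3$ exchanged. So $[e_1,\gamma_2-\gamma_3]=4D_1u$. Also $[e_1,\gamma_1]=\frac13[e_1,[u,u]]$. Therefore
\[
[e_1,\b]=\frac{2c_1}{\omega}D_1u-\frac{c_2-c_3}{6\omega}[e_1,[u,u]] .
\]
The matrix $\Theta$ is diagonal, with first entry $\omega(c_2-c_3)/3$. This proves \eqref{id3} for $s=(1,0,0)$, and the rest follows by cyclic symmetry. Exchanging $f$ and $h$ changes the sign of $\k$.
\end{proof}

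Take for $m_i$ an $R$-basis of $M$. Take for $f,h$ an $R$-basis of the forms in the pencil that have coefficients in $R$. Then $f,h$ remain linearly independent modulo $t$. It follows that $Fs\times Hs\not\equiv0$ modulo $t$, since otherwise Euler's formula would give $f\,dh\equiv h\,df$. As $\fm^2=0$, equation \eqref{id1} shows that $\k$ has order $n\ge1$.

Computing the trace of multiplication by $s^2$ on $R\oplus M$ shows that $2N(s)$ is the trace of $b\mapsto s*(s*b)$. So $N(s)\in\k^2R$. Thus $\a,\b\in L_2\ot R$, and \eqref{id2}, \eqref{id3} give
\begin{align}
[e(s),e(s)]&\equiv f(s)\a+h(s)\b \mod\k,\label{c1}\\
[e(s),\b]&\equiv\k D_{Fs}u,\qquad [e(s),\a]\equiv-\k D_{Hs}u\mod\k^2.\label{c2}
\end{align}
Let $\Pi=\fm E_0$ be the span of the $e_i$ at $t=0$, so that $E_0=\Pi+\BC u(0)$. By the Smith normal form, after a change of the basis $f,h$ over $R$, one of the following two cases occurs.

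\smallskip
\emph{First case: $\b$ is divisible by $\k$.} Reduce \eqref{c1} modulo $t$. Divide the first congruence of \eqref{c2} by $\k$ and reduce it modulo $t$. The results are the hypotheses of Lemma \ref{conic}. So every vector of $E_0$ is of type (9) or (10).

\smallskip
\emph{Second case: $\a=t^i\bar\a$ and $\b=t^j\bar\b$, where $0\le i\le j<n$ and $\bar\a(0),\bar\b(0)$ are linearly independent.} Choose a symmetric matrix $Q$ over $R$ with $\tr QF=1$ and $\tr QH=0$. By \eqref{c1}, $\a=\sum_{k,l}Q_{kl}[e_k,e_l]+\k\gamma$ for some $\gamma\in L_2\ot R$. By \eqref{c2},
\begin{equation}\label{c3}
\begin{split}
[\a,\b]&=2\sum_{k,l}Q_{kl}[e_k,[e_l,\b]]+\k[\gamma,\b]\\
&\equiv\k\Bigl(2\sum_{k,l}(QF)_{kl}[e_k,D_lu]+[\gamma,\b]\Bigr)\mod\k^2 .
\end{split}
\end{equation}
By Lemma \ref{wedge}, $[\a,\b]$ has order exactly $i+j$. Hence $i+j\ge n$, and so $i>0$. Thus $\a(0)=\b(0)=0$, and $\Pi\subset X$ by \eqref{c1}.

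At $t=0$ the operators $\ad e_k$ therefore anticommute. So $[e_k,D_lu]$ equals $\Delta u$ for $k=l$ and vanishes otherwise. Dividing \eqref{c3} by $\k$ and setting $t=0$, we find that $\Delta u(0)$ is a multiple of $[\bar\a(0),\bar\b(0)]$, possibly zero. Since $\Delta\Pi=0$, the same holds for $\Delta v$ for all $v\in E_0$. Finally, $\ad\Pi$ kills $\bar\a(0)$ and $\bar\b(0)$, by \eqref{c2} and $i\le j<n$. By Lemma \ref{plane}, every vector of $E_0$ is of type (11).

This completes the proof of Proposition \ref{local}.\qed

\subsection{The converse and the closure relations}
Near $x$, write $\hat X$ as a graph $\Phi(\xi)=x+\xi+\frac12II(\xi^2)+\cdots$ over $T_x$.

A vector of type (iii) is the second derivative of $\Phi(t\eta+\frac12t^2x')$ at $t=0$. By divided differences, it is a limit of vectors of type (ii), and these are limits of vectors of type (i). For type (iv), equation \eqref{gnu} lets us write $v=x'+II(y\zeta)$, with $II(y^2)=0$. This is the limit as $\ep\to0$ of the vectors $x'+\frac1{2\ep}II((y+\ep\zeta)^2)$ of type (iii). Theorem \ref{thm3} follows.

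The same arguments show that vectors of types (3)--(6) are limits of vectors of type (2), which lie in $\hat\s_4(X)$. Let $Z$ be the closure of the set of vectors of type (6). It remains to show that $Z$ contains types (7)--(11).

The coefficient of $t^3$ in $\Phi(\ep t\xi+\ep^{-1}t^2\eta+t^3x')$ is $x'+II(\xi\eta)+O(\ep^3)$. So $Z$ contains type (7).

Types (8), (10) and (11) are limits of the vectors $x'+\ep^{-2}II(\xi\eta)$ of type (7), with the following choices. In the first line we have used \eqref{gnu} to replace $y'$ by $II(y\zeta)$.
\[
\begin{array}{lll}
(8) & \xi=y+\sqrt{-1}\,\ep\eta_0, & \eta=y-\sqrt{-1}\,\ep\eta_0+\ep^2\zeta,\\
(10)& \xi=\nu_1+\ep^2\zeta_2, & \eta=\nu_2+\ep^2\zeta_1,\\
(11)& \xi=\nu_1+\ep\eta_2+\ep^2\zeta_2,\quad & \eta=\nu_2+\ep\eta_1+\ep^2\zeta_1 .
\end{array}
\]
Here $\eta_0$ is the vector called $\eta$ in the normal form (8).

For type (9), parametrize the conic as $p(t)=p_0+p_1t+p_2t^2$, where the $p_i$ form a basis of its plane. Then $v=\sum Y_ip_i$ for some $Y_0,Y_1,Y_2\in\tg$. The coefficient of $t^3$ in
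\[
\exp\bigl(\ep(t^3Y_0+t^2Y_1+tY_2)\bigr)\,p(t)
\]
is $\ep v+O(\ep^2)$. So $v\in Z$, and Theorem \ref{thm4} is proved.\qed

\section{Examples}\label{secex}

A tensor is \emph{concise} if it cannot be written using a proper subspace of one of the underlying vector spaces. The two subsections below prove Proposition \ref{sharp}. In both settings, concise tensors lie outside $\hat\s_3(X)$.

\subsection{The Segre product of three copies of $\BP^3$}
Planes in $X$ lie in a single factor. A conic whose plane is not in $X$ is a hyperplane section of some $\BP^1\times\BP^1\times\{pt\}$, up to permuting the factors. In type (11), the condition $II(\nu_1\eta_1+\nu_2\eta_2)=0$ forces $\eta_1,\eta_2$ to be tangent to the factor containing the plane, so $II(\eta_1\eta_2)=0$. Thus type (11), and types (9) and (10) for conics whose plane lies in $X$, give tensors
\[
\tau_{11}=a_4\ot b\ot c+\sum_{i=1}^3a_i\ot(b_i\ot c+b\ot c_i).
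\]
The other tensors of types (9) and (10) have the form
\[
(a_1\ot b_3+a_2\ot b_4+a_3\ot b_1+a_4\ot b_2)\ot c+\sum_{j=1}^3\omega_j\ot c_j .
\]
Here the $\omega_j$ span a hyperplane of $\langle a_1,a_2\rangle\ot\langle b_1,b_2\rangle$, which is tangent to the quadric exactly in type (10). Call these two expressions $\tau_9$ and $\tau_{10}$. By the Leibniz rule, each of the types (1)--(8) also gives a single expression $\tau_j$ in four vectors from each factor, up to permuting the factors.

If such an expression is concise, its vectors form bases. So each $\tau_j$ gives at most one class of concise tensors, up to isomorphism and permutation. By \cite[Thm.~1.1]{JJ1}, there are exactly eleven such classes of border rank four in $(\BC^4)^{\ot3}$. By Theorem \ref{thm4}, the $\tau_j$ therefore give eleven distinct classes. For $j\le10$, the class of $\tau_j$ has type $(j)$ and no other.

\subsection{The Grassmannian $G(3,12)$}
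Let $W=\BC^{12}$. The tensor $v_0$ of \eqref{v0} is concise. By \eqref{gnu}, it is of type (11) with
\begin{gather*}
x=p\ww e_1\ww e_2,\qquad \nu_1=p\ww e_3\ww e_2,\qquad \nu_2=p\ww e_1\ww e_3,\\
\eta_1=p\ww w_1\ww e_2,\qquad \eta_2=p\ww e_1\ww w_2 .
\end{gather*}
Let $\Sigma\subset W^*$ be the set of $\phi$ such that $\phi\ctr v_0$ is decomposable. It contains the subspaces
\[
\langle u_1^*,u_2^*,u_3^*,w_1^*,w_2^*\rangle,\qquad\langle u_1^*,p_2^*\rangle,\qquad\langle p_1^*,p_2^*,p_3^*\rangle .
\]
Consecutive ones meet, and together they span the $8$-dimensional space $U=\langle p,e_1,e_2,e_3\rangle^\perp$. We now exclude the other types.

\emph{Types} (1)--(5). Points of $\hat\s_k(X)$ involve at most $3k$ vectors. So conciseness would give $W=W_1\oplus W_2$ and $v_0\in\Lambda^3W_1\oplus\Lambda^3W_2$, with both $W_i$ nonzero. Then $\Sigma\subset W_1^\perp\cup W_2^\perp$. Since the three subspaces above overlap, we may assume $U\subset W_2^\perp$. Thus $W_2\subset\langle p,e_1,e_2,e_3\rangle$. But $U\ctr v_0\subset\Lambda^2W_1$ forces $p,e_1,e_2,e_3\in W_1$, a contradiction.

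\emph{Types} (6)--(8). Let $B$ be $\BC[a]/(a^4)$, $\BC[a,b]/(a^2,b^2)$ or $\BC[a,b]/(a^3,ab,b^2)$, respectively. A tensor of the given type is $\sum_m(\mathbf p\ww\mathbf q)_m\ww r_m$, for some $\mathbf p,\mathbf q\in W\ot B$ and $r_m\in W$. Here $m$ runs over the monomial basis of $B$, and $(\cdot)_m$ is the coefficient of $m$. By conciseness, $W^*\simeq B\oplus B\oplus B^*$, and $v_0(c\phi,\psi,\cdot)=v_0(\phi,c\psi,\cdot)$ for $c\in B$.

It follows that the kernel of $\phi\ctr v_0$ is contained in the kernel of $c\phi\ctr v_0$. For $\phi\in\Sigma$, this makes $c\phi$ a multiple of $\phi$. So $\Sigma$ lies in the socle of $B\oplus B\oplus B^*$. That socle has dimension at most $5$, a contradiction.

\emph{Types} (9) and (10). By \eqref{gnu}, $v_0\in\tg\Pi$, where $\Pi$ is the plane of a conic $C\subset X$. Let $\cS$ be the tautological subbundle. Since $\cS^*$ is globally generated, $h^0(C,\cS^*)=5$. So $\cS|_C\subset W_5\ot\cO_C$ for a five-dimensional subspace $W_5$. Likewise $h^0(C,W_5/\cS)=4$, so $\cS|_C$ contains a constant vector $q\ne0$. Write $W_5=\BC q\oplus W_4$ and $W_4=\langle q_1,\dots,q_4\rangle$. Then $\Pi=q\ww\langle\omega_1,\omega_2,\omega_3\rangle$ with $\omega_j\in\Lambda^2W_4$, and
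\[
v_0=\sum_{i=1}^4q\ww q_i\ww r_i+\sum_{j=1}^3\omega_j\ww r_{4+j}.
\]
By conciseness, $r_1,\dots,r_7$ give a basis of $W/W_5$. Hence for $\phi\in\Sigma$, the vectors $\phi\ctr(q\ww q_i)$ and $\phi\ctr\omega_j$ span a space of dimension at most one. This forces $\phi(q)=0$.

If $\phi|_{W_4}\ne0$, it also forces $\phi\ctr\omega_j=0$ for all $j$. Then $\Pi=q\ww\Lambda^2W_3$ with $\dim W_3=3$, and $v_0$ involves at most ten vectors, contrary to conciseness. So $\Sigma\subset W_5^\perp$, which has dimension $7$. This contradiction completes the proof of Proposition \ref{sharp}.\qed

\subsection{A non-homogeneous variety}

\begin{example}\label{exnonhom}
Let $U=\BC o\oplus(\BC^2\ot\BC^3)$. Let $X\subset\BP^1\times\BP U$ be the $\BP^3$-bundle consisting of the pairs $([s],[co+s\ot n])$, embedded in $\BP(\BC^2\ot S^3U)$. It is a smooth linear section of a Segre--Veronese variety, so it is cut out by quadrics. Its only line is $\BP^1\times[o]$.

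Choose pairwise independent $s_1,s_2,s_3\in\BC^2$ with sum zero, and a basis $n_1,n_2,n_3$ of $\BC^3$. Put
\[
v=\sum_{i=1}^3s_i\ot o^2(s_i\ot n_i).
\]
This is a sum of tangent vectors at three vectors $s_i\ot o^3$ that add up to zero, so $v\in\hat\s_3(X)$. It is not of type (iv), because $\sum s_i^2\ot n_i\in S^2\BC^2\ot\BC^3$ has rank three.

The contractions of $v$ with $(\BC^2)^*\ot U^*$ span a space $o\cdot\langle o,u_1,u_2\rangle\subset S^2U$ of dimension three. Its projectivization meets $v_2(\BP U)$ in the scheme $\operatorname{Spec}\BC[a,b]/(a,b)^2$. If $v$ lies in the span of a subscheme of $X$ of length at most three, that subscheme must therefore project isomorphically onto this one. But points of $\s_2(X)$, and points of types (i)--(iii), lie in spans of curvilinear schemes of length at most three. So the conclusion of Theorem \ref{thm3} fails for $X$.
\end{example}

\end{document}
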